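\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{A Sharp Ramsey Theorem for Admissible Paths\\
in Ordered Graphs with Independence Number Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k,t)$ be the least $N$ such that every ordered graph on $N$ vertices, with edges colored red and blue, has an independent set of size $t$ or an admissible increasing path on $k$ vertices. Hu, Lyu and Yang showed that $f(k,2)=\lfloor k^2/4\rfloor+1$. We prove the stronger statement $f(k,3)=2\lfloor k^2/4\rfloor+1$, and for every $t$ we give bounds whose ratio is below $1.14$ when $k$ is large. As an application, we determine which clique densities force a triangle blow-up of size $\Omega(n/\log n)$ in the complement of an ordered graph with no induced monotone $P_{2k}$. We also find the exact edge density that forces such a blow-up of $K_t$, for all $k$ and $t$. The case $t=2$ answers a question of Brada\v{c}, Liu, Wu and Xu.
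\end{abstract}

\section{Introduction}

Nikiforov \cite{Nik} proved that an $n$-vertex graph $H$ of positive $K_t$-density $\varrho_t(H)$ contains a blow-up $K_t[m]$, that is, a complete $t$-partite graph with parts of size $m$, with $m=\Omega(\log n)$. In structured classes one can expect much more. Pach and Tomon \cite{PT} showed that if an ordered graph $G$ is sparse enough and has no long induced monotone path, then $\overline G$ contains $K_2[\Omega(n/\log n)]$. Brada\v{c}, Liu, Wu and Xu \cite{BLWX} asked, for a given graph class and a given $t$, for the least $r$ such that positive $K_r$-density forces a nearly linear blow-up of $K_t$. For the class of Pach and Tomon they treated $t=2$, by a reduction to a Ramsey problem on ordered complete graphs. That problem was solved by Hu, Lyu and Yang \cite{HLY}. As we shall see, larger $t$ leads to the same Ramsey problem on ordered graphs with independence number less than $t$.

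An \emph{ordered graph} is a graph with a linear order on its vertices. We write $[m]=\{1,\ldots,m\}$, and $A<B$ if all of $A$ precedes all of $B$. An \emph{increasing path} $P$ of \emph{order} $|P|=m$ is a sequence $x_1<\cdots<x_m$ in which each $x_ix_{i+1}$ is an edge. These $m-1$ edges are the \emph{edges of $P$}. If the vertices of $P$ span no other edge, then $P$ is an \emph{induced monotone $P_m$}.

A \emph{colored graph} is an ordered graph, not necessarily complete, in which every edge is red or blue. Let $P$ be an increasing path in a colored graph. As in \cite{BLWX}, its \emph{dependency digraph} $D(P)$ has vertex set $V(P)$, and a red edge $xy$ of $P$ \emph{generates} the arcs $z\to x$ and $z\to y$ for every $z\in V(P)$ that is joined in blue to both $x$ and $y$. The path is \emph{admissible} if $D(P)$ has no directed cycle, cycles of length two included.

Let $f(k,t)$ be the least $N$ such that every colored graph on $N$ vertices contains an independent set of size $t$ or an admissible path of order $k$. For $t=2$ only complete graphs matter, so $f(k,2)$ is the function $f(k)$ of \cite{BLWX}. Brada\v{c} et al.\ proved $\lfloor k^2/4\rfloor<f(k)\le\binom k2+1$, and their conjecture that the lower bound is tight was confirmed in \cite{HLY}.

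\begin{theorem}[\cite{HLY}]\label{thm:previous}
For every integer $k\ge3$,
\[
 f(k,2)=\floor{\frac{k^2}{4}}+1.
\]
\end{theorem}

Our main result removes the assumption that the host graph is complete.

\begin{theorem}\label{thm:main}
For every integer $k\ge3$,
\[
 f(k,3)=2\floor{\frac{k^2}{4}}+1.
\]
Moreover, for every integer $t\ge2$,
\[
 (t-1)\floor{\frac{k^2}{4}}+1\le f(k,t)\le(1+\mathrm e^{-2})(t-1)\frac{k^2}{4}+1 .
\]
\end{theorem}

Two disjoint copies of a colored clique show that $f(k,3)-1\ge2(f(k,2)-1)$. Hence the upper bound on $f(k,3)$ implies the upper bound in Theorem~\ref{thm:previous}, which we do not use. We expect the lower bound in Theorem~\ref{thm:main} to be tight for every $t$. For $t\ge4$ we prove this only when $k\le4$ (Remark~\ref{rem:small}), and in general a factor $1+\mathrm e^{-2}<1.14$ remains.

We now return to blow-ups. Let $g(k,t)$ be the least $r$ with the following property: for every $\eta>0$ there is $c>0$ such that, for large $n$, if an $n$-vertex ordered graph $G$ has no induced monotone $P_{2k}$ and $\varrho_r(\overline G)\ge\eta$, then $\overline G$ contains $K_t[cn/\log n]$. Together, \cite{BLWX} and \cite{HLY} give $g(k,2)=\lfloor k^2/4\rfloor+1$.

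\begin{theorem}\label{thm:blowup}
For all integers $k\ge3$ and $t\ge2$,
\[
 (t-1)\floor{\frac{k^2}{4}}<g(k,t)\le f(k,t).
\]
In particular, $g(k,3)=2\lfloor k^2/4\rfloor+1$.
\end{theorem}

Under an edge density condition we obtain the exact answer for every $t$.

\begin{theorem}\label{thm:density}
Let $k,t\ge2$ be integers, let $q=(k-1)(t-1)$, and let $0<\eta<1/q$. There is $c>0$ such that, for large $n$, if an $n$-vertex ordered graph $G$ has no induced monotone $P_{2k}$ and
\[
 \varrho_2(\overline G)\ge1-\frac1q+\eta,
\]
then $\overline G$ contains $K_t[cn/\log n]$. On the other hand, there are $n$-vertex ordered graphs $G$ with no induced monotone $P_{2k-1}$ such that $\overline G$ has minimum degree at least $(1-1/q-\eta)n$ and contains $K_t[m]$ only for $m=O(\log n)$.
\end{theorem}

Let $\beta(m)$ be the least $\beta$ such that minimum degree $(\beta+\eta)n$ in $\overline G$, for any fixed $\eta>0$, forces $K_2[\Omega(n/\log n)]$ in $\overline G$ when $G$ has no induced monotone $P_m$. Fox, Pach and T\'oth \cite{FPT} proved $\beta(3)=0$. Brada\v{c} et al.\ \cite{BLWX} proved $\beta(5)=\beta(6)=1/2$ and stated the general case as an open problem. Theorem~\ref{thm:density} gives
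\[
 \beta(m)=1-\frac{1}{\floor{(m-1)/2}}\qquad(m\ge3).
\]
As in \cite{BLWX,PT}, a construction of Fox \cite{Fox} shows that the size $n/\log n$ in these results is best possible up to a constant factor.

Section~2 contains the lower bound, a concatenation lemma, and the vertex labelings that we call frames. In Section~3 we prove a peeling lemma for frames and deduce Theorem~\ref{thm:main}. Theorems~\ref{thm:blowup} and~\ref{thm:density} are proved in Section~4.

\section{Preliminaries}

In this section and the next, $\Gamma$ is a colored graph with vertex set $V$. For $W\subseteq V$, let $\alpha(W)$ be the independence number of $\Gamma[W]$, with $\alpha(\varnothing)=0$. Reversing the order of $V$ does not affect admissibility. A subpath of an admissible path is admissible, because its dependency digraph is a subdigraph of the original one (compare \cite[Lemma~2.2]{HLY}).

A set $T\subseteq W$ is \emph{initial in $W$} if no vertex of $T$ is the right endpoint of a blue edge of $\Gamma[W]$. A \emph{$T$-path in $W$} is an increasing path in $\Gamma[W]$ all of whose red edges have an endpoint in $T$. Red edges that meet a single layer generate arcs in only one direction. This idea comes from the proof of \cite[Lemma~3.1]{HLY}, and we need it in the following form.

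\begin{lemma}\label{lem:concat}
Let $T$ be initial in $W$. Let $P$ be an admissible path in $\Gamma[W]$ ending at $w$, and let $Q$ be a $T$-path in $W$ starting at $w$. Then their concatenation $PQ$ is admissible.
\end{lemma}

\begin{proof}
Let $z\to y$ be an arc of $D(PQ)$ generated by an edge of $Q$. This edge has an endpoint $u\in T$, and $zu$ is blue, so $z>u$. The endpoints of the edge are consecutive on $PQ$, and $z$ is neither of them. Thus $z$ lies to the right of both, and
\begin{equation}\label{eq:left}
 z>y\ge w.
\end{equation}
Suppose that $D(PQ)$ has a directed cycle $C$, and let $y$ be its rightmost vertex. If $y>w$, then the arc of $C$ entering $y$ is generated by an edge of $Q$, and \eqref{eq:left} contradicts the choice of $y$. Hence $V(C)\subseteq V(P)$. By \eqref{eq:left} again, no arc of $C$ is generated by an edge of $Q$. So $C$ is a cycle of $D(P)$, a contradiction.
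\end{proof}

Let $j\ge0$ be an integer. A \emph{$j$-frame} on $W$ is a pair $(p,s)$ of maps from $W$ to the nonnegative integers such that
\begin{enumerate}[label=\textup{(F\arabic*)}]
 \item $p(u)<p(v)$ and $s(u)>s(v)$ for every blue edge $uv$ of $\Gamma[W]$ with $u<v$;
 \item $p(u)+|P|+s(v)\le j$ for every admissible path $P$ in $\Gamma[W]$ from $u$ to $v$.
\end{enumerate}
One may think of $p$ and $s$ as the lengths of a prefix and a suffix that can be attached to any admissible path. Applied to a single vertex, (F2) gives $p(v)+s(v)\le j-1$. In particular, only the empty set has a $0$-frame.

\begin{lemma}\label{lem:frame}
If $\Gamma$ has no admissible path of order $k$, then $V$ has a $(k-1)$-frame.
\end{lemma}

\begin{proof}
Let $p(v)$ be the largest number of edges of an increasing blue path ending at $v$, and let $s(v)$ be the same quantity for paths starting at $v$. Then (F1) holds. Let $P$ be an admissible path from $u$ to $v$. Apply Lemma~\ref{lem:concat} with $W=V$ and $T=\varnothing$, once in the given order and once in the reverse order. This extends $P$ to an admissible path of order $p(u)+|P|+s(v)$. Its subpaths are admissible, so this order is at most $k-1$.
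\end{proof}

The lower bound comes from disjoint copies of the coloring in \cite[Proposition~2.3]{HLY}, which is implicit in \cite{BLWX}.

\begin{proposition}\label{prop:lower}
For all integers $k\ge3$ and $t\ge2$,
\[
 f(k,t)\ge(t-1)\floor{\frac{k^2}{4}}+1.
\]
\end{proposition}

\begin{proof}
Split an ordered clique on $\lfloor k^2/4\rfloor$ vertices into $\lfloor k/2\rfloor$ intervals of size $\lceil k/2\rceil$. Make the edges inside the intervals red and all others blue. An increasing path with red edges in two different intervals has a cycle of length two in its dependency digraph. So an admissible path has more than one vertex in at most one interval, and its order is at most $\lceil k/2\rceil+\lfloor k/2\rfloor-1=k-1$. Now take $t-1$ copies of this clique with no edges between them.
\end{proof}

\section{Proof of the Main Theorem}

The \emph{weight} of a map $h$ from $W$ to the nonnegative integers is
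\[
 \omega(h)=\sum_{d\ge0}\alpha\bigl(h^{-1}(d)\bigr).
\]
If $W$ has a $j$-frame, let $\Lambda_j(W)$ be the minimum of $\min\{\omega(p),\omega(s)\}$ over all $j$-frames $(p,s)$ on $W$. This quantity takes the place of the order of a longest blue path in \cite{HLY}. The following peeling lemma is the main step of the proof.

\begin{lemma}\label{lem:peeling}
Suppose that $W$ has a $j$-frame, where $j\ge1$. Then there is a set $T\subseteq W$, possibly empty, such that $W'=W\setminus T$ has a $(j-1)$-frame and
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $|T|\le j\,\alpha(T)$;
 \item $|T|+\Lambda_{j-1}(W')\le j\,\alpha(W)$;
 \item $\alpha(T)+\Lambda_{j-1}(W')\le\Lambda_j(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the order of $V$ and exchanging $p$ with $s$ turns frames into frames and leaves the statement unchanged. We may therefore choose a $j$-frame $(p,s)$ on $W$ with $\omega(p)=\Lambda_j(W)$. Put $T=p^{-1}(0)$. By (F1), $T$ is initial in $W$. For $w\in W$, define
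\[
 s'(w)=\max\bigl\{|Q|-1+s(v):\ v\in W,\ Q\text{ is a $T$-path in $W$ from $w$ to $v$}\bigr\}.
\]
The one-vertex path is allowed, so $s'(w)\ge0$. If an edge $uv$ of $\Gamma[W]$ with $u<v$ is blue or meets $T$, then it can be attached to the front of any $T$-path starting at $v$. Hence
\begin{equation}\label{eq:strict}
 s'(u)>s'(v)\quad\text{for every edge $uv$ of $\Gamma[W]$, $u<v$, that is blue or meets $T$.}
\end{equation}

We claim that $(p,s')$ is a $j$-frame on $W$. Condition (F1) follows from \eqref{eq:strict}. For (F2), let $P$ be an admissible path in $\Gamma[W]$ from $u$ to $w$, and let $Q$ be a $T$-path from $w$ to $v$ that attains $s'(w)$. By Lemma~\ref{lem:concat}, $PQ$ is admissible, and so
\[
 p(u)+|P|+s'(w)=p(u)+|PQ|+s(v)\le j.
\]
This proves the claim. Since $p\ge1$ on $W'$, the restrictions of $p-1$ and $s'$ to $W'$ form a $(j-1)$-frame on $W'$. The first of these two maps has weight $\omega(p)-\alpha(T)$, which gives (iii).

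Next let $H_d=\{w\in W:s'(w)=d\}$. By the claim, $H_0,\ldots,H_{j-1}$ partition $W$. By \eqref{eq:strict}, every vertex of $H_d\cap T$ is isolated in $\Gamma[H_d]$. Consequently
\[
 |H_d\cap T|\le\alpha(T)
 \qquad\text{and}\qquad
 |H_d\cap T|+\alpha(H_d\setminus T)\le\alpha(W).
\]
Summing the first inequality over $d$ gives (i). The sum $\sum_d\alpha(H_d\setminus T)$ is the weight of the restriction of $s'$ to $W'$, so it is at least $\Lambda_{j-1}(W')$. Hence summing the second inequality gives (ii).
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:previous} in \cite{HLY} bounds the number of vertices by $Lw$, where $L$ is the order of a longest blue path and $w$ is the size of a largest longest-path layer. In a clique these two objects can be spliced together. Without completeness they may be unrelated. For instance, the disjoint union of a blue $K_{k-1}$ and a red $K_{k-1}$ has independence number two and no admissible path of order $k$, yet $Lw=k(k-1)$. This is why we weight layers by their independence numbers and choose a new optimal frame after each deletion.
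\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} gives the lower bounds. Let $\Gamma$ have $N$ vertices, no independent set of size $t$, and no admissible path of order $k$. By Lemma~\ref{lem:frame}, $W_{k-1}=V$ has a $(k-1)$-frame. For $j=k-1,\ldots,1$ in turn, apply Lemma~\ref{lem:peeling} to $W_j$ to obtain a set $T_j$, and put $W_{j-1}=W_j\setminus T_j$. The set $W_0$ has a $0$-frame, so it is empty and $N=\sum_j|T_j|$.

Write $a_j=\alpha(T_j)$ and $a_0=0$. By (iii) and induction, $\Lambda_j(W_j)\ge a_0+\cdots+a_j$. Thus (i) and (ii) give
\begin{equation}\label{eq:two}
 |T_j|\le ja_j
 \qquad\text{and}\qquad
 |T_j|\le j(t-1)-\sum_{i=0}^{j-1}a_i
 \qquad(1\le j\le k-1).
\end{equation}

First let $t=3$, and put $z_j=a_j-1\in\{-1,0,1\}$. We have
\[
 |T_j|\le\sum_{i=0}^{j-1}(1-z_iz_j).
\]
Indeed, if $a_j=0$, then $T_j$ is empty and all summands are nonnegative. If $a_j=1$, this is the first inequality in \eqref{eq:two}, and if $a_j=2$, it is the second. Summing over $j$, we obtain
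\[
 N\le\binom k2-\sum_{0\le i<j\le k-1}z_iz_j
 =\binom k2+\frac12\sum_{i=0}^{k-1}z_i^2-\frac12\Bigl(\sum_{i=0}^{k-1}z_i\Bigr)^2
 \le\frac{k^2}{2}.
\]
Since $\lfloor k^2/2\rfloor=2\lfloor k^2/4\rfloor$, this proves $f(k,3)=2\lfloor k^2/4\rfloor+1$.

Now let $t$ be arbitrary. Put $m=k-1$, and for $j\in[m]$ let
\[
 \lambda_j=\sum_{i=j}^{m-1}\frac1i,\qquad\mu_j=\min\{1,\lambda_j\}.
\]
We have $\lambda_m=0$ and $(j-1)\lambda_{j-1}-j\lambda_j=1-\lambda_j$ for $2\le j\le m$. Hence, for $i\in[m]$,
\begin{equation}\label{eq:dual}
 i\mu_i\le i\lambda_i=\sum_{j=i+1}^m(1-\lambda_j)\le\sum_{j=i+1}^m(1-\mu_j).
\end{equation}
Multiply the two inequalities in \eqref{eq:two} by $\mu_j$ and $1-\mu_j$, respectively, and add them over all $j$. By \eqref{eq:dual}, every $a_i$ gets a nonpositive coefficient. If $r$ is the least index with $\lambda_r\le1$, it follows that
\[
 N\le(t-1)\sum_{j=r}^m j(1-\lambda_j).
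\]
Exchanging the order of summation gives
\[
 \sum_{j=r}^m j\lambda_j=\sum_{i=r}^{m-1}\frac{i(i+1)-r(r-1)}{2i}
 =\frac{m(m+1)-r(r+1)}4-\frac{r(r-1)}2\lambda_r,
\]
and therefore
\begin{equation}\label{eq:general}
 N\le\frac{t-1}4\Bigl(k(k-1)+2r+r(r-1)(2\lambda_r-1)\Bigr).
\end{equation}
Since $\lambda_j\le(m-j)/j$, we have $r\le\lceil m/2\rceil$, so $k(k-1)+2r\le k^2$. Put $x=r-1/2$. Then $r(r-1)\le x^2$, and $1/i\le\int_{i-1/2}^{i+1/2}du/u$ gives $\lambda_r\le\ln(k/x)$. So $r(r-1)(2\lambda_r-1)$ is either nonpositive or at most $x^2(2\ln(k/x)-1)$. The maximum of the last expression over $x>0$ is $k^2/\mathrm e^2$, attained at $x=k/\mathrm e$. Thus $N\le(1+\mathrm e^{-2})(t-1)k^2/4$, as required.
\end{proof}

\begin{remark}\label{rem:small}
For $k=3$ we have $r=1$, and for $k=4$ we have $r=2$ and $\lambda_r=1/2$. In both cases \eqref{eq:general} matches Proposition~\ref{prop:lower} for every $t$.
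\end{remark}

\section{Blow-ups of Cliques}

In this section $G$ is an uncolored ordered graph on $n$ vertices, and $n$ is large in terms of all other parameters. Two disjoint sets are \emph{anticomplete} if no edge of $G$ joins them. Thus a copy of $K_t[m]$ in $\overline G$ is a family of $t$ pairwise anticomplete sets of size $m$. As usual, a pair $(A,B)$ is \emph{$\varepsilon$-regular} if the edge density between any $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\varepsilon|A|$ and $|B'|\ge\varepsilon|B|$ is within $\varepsilon$ of that between $A$ and $B$. We use Szemer\'edi's regularity lemma \cite{Sze} and the next three results.

\begin{lemma}[{\cite[Lemma~2.3]{BLWX}}]\label{lem:regular}
For all $r\ge2$ and $\eta,\varepsilon>0$ there is $\gamma>0$ with the following property. Every $n$-vertex ordered graph with at least $\eta n^r$ copies of $K_r$ has sets $A_1<\cdots<A_r$ of size at least $\gamma n$, any two of which form an $\varepsilon$-regular pair of density at least $\eta/2$.
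\end{lemma}

\begin{theorem}[{\cite[Theorem~1]{FP}}]\label{thm:FP}
Let $t\ge2$ and $n\ge(100t)^5$. Every poset on $n$ elements has disjoint subsets $A_1,\ldots,A_t$ such that either $A_1\succ\cdots\succ A_t$ and all have size at least $10^{-4}t^{-5}n$, or elements of different sets are incomparable and all sets have size at least $n/(40t^2\log n)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{BLWX}}]\label{thm:sphere}
For every $k\ge3$ there are $\eta>0$ and, for arbitrarily large $n$, ordered graphs $G_0$ on $n$ vertices with no induced monotone $P_{2k-1}$, such that $\varrho_{\lfloor k^2/4\rfloor}(\overline{G_0})\ge\eta$ and $\overline{G_0}$ contains $K_2[m]$ only for $m=o(n/\log n)$.
\end{theorem}

Call a pair $(A,B)$ \emph{$\delta$-linked} if some edge joins $A'$ to $B'$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\delta|A|$ and $|B'|\ge\delta|B|$.

\begin{lemma}\label{lem:clean}
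Let $0<\delta<1$, and let $A_1<\cdots<A_r$ be nonempty sets of vertices. There are sets $B_i\subseteq A_i$ with $|B_i|\ge\delta^{r-1}|A_i|$ such that each pair $(B_i,B_j)$ is anticomplete or $\delta$-linked.
\end{lemma}

\begin{proof}
Start with $B_i=A_i$. While some pair is of neither kind, replace its two sets by anticomplete subsets of relative size at least $\delta$. That pair then stays anticomplete, so each set is replaced at most $r-1$ times.
\end{proof}

The \emph{link graph} of $B_1,\ldots,B_r$ is the ordered graph on $[r]$ whose edges are the $\delta$-linked pairs. Its independent sets correspond to families of pairwise anticomplete sets. We also use Mirsky's observation \cite{Mir} that an ordered graph on more than $(m-1)(t-1)$ vertices has an independent set of size $t$ or an increasing path of order $m$. Indeed, the order of a longest increasing path ending at a vertex is a proper vertex coloring.

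The next lemma extends the theorem of Pach and Tomon \cite{PT} to $t$ parts. The path is grown as in their proof, and Theorem~\ref{thm:FP} replaces their reachability lemma.

\begin{lemma}\label{lem:sparse}
For all $m,t\ge2$ there are $\zeta,c\in(0,1)$ such that, if $G$ has at most $\zeta n^2$ edges and no induced monotone $P_m$, then $\overline G$ contains $K_t[cn/\log n]$.
\end{lemma}

\begin{proof}
Put
\[
 r=(m-1)(t-1)+1,\quad \delta=\frac{1}{4\cdot10^{4}t^{5}},\quad
 \nu=\frac{\delta^{r-1}}{3r},\quad\zeta=\frac{\nu}{8m},\quad c=\frac{\nu}{160t^2},
\]
and suppose that $\overline G$ has no $K_t[cn/\log n]$. At least $n/2$ vertices have degree at most $4\zeta n$. Among them choose sets $A_1<\cdots<A_r$ of size at least $n/(3r)$, and apply Lemma~\ref{lem:clean}. The resulting sets have size at least $\nu n$, so their link graph has no independent set of size $t$. Hence it has an increasing path of order $m$. Rename the sets on this path $B_1<\cdots<B_m$ and delete all other vertices from $G$. We keep $n$ for the original number of vertices.

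Let $U\subseteq B_i$ with $|U|\ge|B_i|/2$. Call $u\in U$ \emph{good for $U$} if at least $\delta|B_i|$ vertices can be reached from $u$ by increasing paths in $G[U]$. We claim that at least $|B_i|/4$ vertices are good for $U$. Otherwise the remaining vertices of $U$ form a set $U'$ of size at least $|B_i|/4$. Apply Theorem~\ref{thm:FP} to $U'$, ordered by reachability along increasing paths in $G[U']$. The first outcome gives a good vertex in $U'$. Incomparable vertices are nonadjacent, so the second gives $K_t[cn/\log n]$ in $\overline G$. Both are impossible, and the claim follows.

We now choose vertices $x_1,\ldots,x_m$. Let $Z_j$ be the set of vertices adjacent to none of $x_1,\ldots,x_{j-1}$. We maintain the following two properties.
\begin{itemize}
 \item The vertices $x_1<\cdots<x_j$ form an induced monotone $P_j$.
 \item At least $\delta|B_j|$ vertices of $B_j$ can be reached from $x_j$ by increasing paths whose vertices after $x_j$ lie in $Z_j$.
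\end{itemize}
Take for $x_1$ a vertex that is good for $B_1$. Given $x_1,\ldots,x_j$ with $j<m$, put $U=B_{j+1}\cap Z_{j+1}$. Then $|U|\ge|B_{j+1}|-4m\zeta n\ge|B_{j+1}|/2$. As $(B_j,B_{j+1})$ is $\delta$-linked, one of the paths in the second property extends by an edge to a vertex $w$ that is good for $U$. Let $x_{j+1}$ be the last neighbor of $x_j$ on this extended path. Then $x_{j+1}\in Z_j$, so the first property holds for $j+1$. The later vertices of the path lie in $Z_{j+1}$, and continuing from $w$ inside $U$ gives the second property. For $j=m$ we get an induced monotone $P_m$, a contradiction.
\end{proof}

Both remaining theorems follow from one embedding statement. The use of the dependency digraph to embed an induced path is due to Brada\v{c} et al., who proved $g(k,2)\le f(k,2)$ in \cite[Theorem~3.2]{BLWX}.

\begin{proposition}\label{prop:embed}
For all $k,t,r\ge2$ and $\xi>0$ there is $\varepsilon>0$ such that, for every $\gamma>0$, the following holds with some $c>0$. Let $G$ have no induced monotone $P_{2k}$. Let $A_1<\cdots<A_r$ be sets of size at least $\gamma n$ such that each pair $(A_i,A_j)$ is $\varepsilon$-regular in $G$ with density $w_{ij}\le1-\xi$. Suppose that either
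\begin{enumerate}[label=\textup{(\alph*)}]
 \item $r\ge f(k,t)$, or
 \item $r>(k-1)(t-1)$ and $w_{il}+w_{jl}\le1-\xi$ for all distinct $i,j,l$.
\end{enumerate}
Then $\overline G$ contains $K_t[cn/\log n]$.
\end{proposition}

\begin{proof}
Let $\zeta$ be given by Lemma~\ref{lem:sparse} with $m=2k$. Decreasing $\xi$ if necessary, assume that $\xi\le\zeta/2$. Put $h=\xi/4$ and $\varepsilon_1=h^{2k}/(2k+1)$. Let $\gamma_1\le1$ be given by Lemma~\ref{lem:regular} with parameters $2,\zeta,\varepsilon_1$, and put $\delta=\varepsilon_1\gamma_1$ and $\varepsilon=\delta^r$.

Suppose that the conclusion fails for a sufficiently small $c$. Lemma~\ref{lem:clean} gives sets $B_1,\ldots,B_r$ of linear size, so their link graph $\Gamma$ has no independent set of size $t$. By Lemma~\ref{lem:sparse}, each $G[B_i]$ has at least $\zeta|B_i|^2$ edges. Color an edge $ij$ of $\Gamma$ blue if $w_{ij}\ge\xi/2$ and red otherwise. If $ij$ is not an edge of $\Gamma$, then $w_{ij}\le\varepsilon$ by regularity. Thus $w_{ij}<\xi/2$ whenever $ij$ is not a blue edge.

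In both cases $\Gamma$ has an increasing path $P$ of order $k$, and in case (a) we take $P$ admissible. Relabel its vertices $1<\cdots<k$. We claim that the red edges of $P$ can be listed so that
\begin{equation}\label{eq:list}
 w_{il}+w_{i+1,l}\le1-\xi/2
\end{equation}
whenever $\{i,i+1\}$ is red and $l\notin\{i,i+1\}$ is an endpoint of a later red edge in the list. In case (b) any list works. In case (a), for red edges $e,e'$ of $P$, write $e\Rightarrow e'$ if some endpoint of $e$ is joined in blue to both endpoints of $e'$. Along a cycle of this relation, these endpoints would form a closed directed walk in $D(P)$. So there is no such cycle, and we can list $e$ before $e'$ whenever $e\Rightarrow e'$. Then, in \eqref{eq:list}, $l$ is not joined in blue to both $i$ and $i+1$. One summand is therefore below $\xi/2$, and the other is at most $1-\xi$. This proves the claim.

For $i\in[k]$, Lemma~\ref{lem:regular} gives subsets $U_{2i-1}<U_{2i}$ of $B_i$, of size at least $\gamma_1|B_i|$, that form an $\varepsilon_1$-regular pair of density at least $\xi$. For distinct $a,b\in[2k]$ with $U_a\subseteq B_i$ and $U_b\subseteq B_j$, let $d_{ab}$ be the density of $(U_a,U_b)$ if $i=j$, and let $d_{ab}=w_{ij}$ otherwise. Note that
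\begin{equation}\label{eq:sizes}
 \varepsilon_1|U_a|\ge\delta|B_i|\ge\varepsilon|A_i|.
\end{equation}
So any subsets of $U_a$ and $U_b$ of relative size at least $\varepsilon_1$ have density within $\varepsilon_1$ of $d_{ab}$.

Say that $x\in U_a$ and $y\in U_b$ \emph{clash} if $|a-b|=1$ and $xy\notin E(G)$, or if $|a-b|>1$ and $xy\in E(G)$. Put $\pi_{ab}=1-d_{ab}$ if $|a-b|=1$, and $\pi_{ab}=d_{ab}$ otherwise. The preceding paragraph yields the following fact.
\begin{itemize}
 \item[$(*)$] If $C\subseteq U_b$ and $|C|\ge\varepsilon_1|U_b|$, then fewer than $\varepsilon_1|U_a|$ vertices of $U_a$ clash with more than $(\pi_{ab}+\varepsilon_1)|C|$ vertices of $C$.
\end{itemize}

Partition $[2k]$ into \emph{units}: a pair $\{2i,2i+1\}$ for each red edge $\{i,i+1\}$ of $P$, and singletons for all other elements. List the singletons first, and then the pairs in the order of their red edges. For every unit $I$ and every $b$ in a later unit,
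\begin{equation}\label{eq:unit}
 \sum_{a\in I}\pi_{ab}\le1-\xi/2.
\end{equation}
To see this, first let $I=\{a\}$. If $|a-b|>1$, then $\pi_{ab}\le1-\xi$ by hypothesis. If $|a-b|=1$, then $U_a$ and $U_b$ lie in the same $B_i$ or correspond to a blue edge of $P$, so $d_{ab}\ge\xi/2$. Next let $I=\{2i,2i+1\}$. If $b\in\{2i-1,2i+2\}$, then one summand is at most $1-\xi$ and the other is $w_{i,i+1}<\xi/2$. For any other $b$, \eqref{eq:unit} is \eqref{eq:list}.

We choose vertices $x_a\in U_a$ one unit at a time. For each index $b$ not yet treated, let $C_b$ be the set of vertices of $U_b$ that clash with no chosen vertex. We ensure that $|C_b|\ge h^j|U_b|$ after $j$ units. Let $I$ be the next unit. For each $a\in I$, discard from $C_a$ every vertex that clashes with more than $(\pi_{ab}+\varepsilon_1)|C_b|$ vertices of $C_b$ for some $b$ in a later unit. By $(*)$, at least
\[
 (h^{2k}-2k\varepsilon_1)|U_a|=\varepsilon_1|U_a|
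\]
vertices remain. If $I$ is a singleton, choose any of them. If $I=\{2i,2i+1\}$, then $(B_i,B_{i+1})$ is $\delta$-linked, so by \eqref{eq:sizes} an edge joins the two remaining sets, and we choose its endpoints. By \eqref{eq:unit}, each later $C_b$ keeps a proportion at least $\xi/2-2\varepsilon_1\ge h$ of its vertices, as required.

No two of $x_1<\cdots<x_{2k}$ clash. They form an induced monotone $P_{2k}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $r=f(k,t)$, and suppose that $G$ has no induced monotone $P_{2k}$ and $\varrho_r(\overline G)\ge\eta$. Then $\overline G$ has at least $2\xi n^r$ copies of $K_r$, where $\xi=\eta/(4\,r!)$. A pair is $\varepsilon$-regular in $\overline G$ exactly when it is $\varepsilon$-regular in $G$. Hence Lemma~\ref{lem:regular}, applied to $\overline G$, provides the sets needed in Proposition~\ref{prop:embed}(a). This proves $g(k,t)\le f(k,t)$.

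For the lower bound, let $G$ consist of $t-1$ pairwise anticomplete copies of the graph $G_0$ in Theorem~\ref{thm:sphere}. Then $G$ has no induced monotone $P_{2k-1}$, and $\varrho_r(\overline G)$ is bounded away from zero for every $r\le(t-1)\lfloor k^2/4\rfloor$. Suppose that $\overline G$ contains $K_t[m]$. Each of its $t$ parts has at least $m/(t-1)$ vertices in some copy of $G_0$, and for two parts this copy is the same. Therefore $m=o(n/\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Put $r=q+1$ and $\xi=q\eta/2$, and let $\varepsilon$ be given by Proposition~\ref{prop:embed}. Let $\varepsilon'$ be sufficiently small in terms of $\varepsilon$, $\eta$ and $r$. The regularity lemma gives disjoint sets $V_1,\ldots,V_K$ of equal size that cover all but $\varepsilon'n$ vertices, with at most $\varepsilon'K^2$ pairs that are not $\varepsilon'$-regular. Here $K\ge1/\varepsilon'$, and $K$ is bounded in terms of $\varepsilon'$. Let $M_{uv}$ be the density of $(V_u,V_v)$ in $G$ if $u\ne v$ and this pair is $\varepsilon'$-regular, and let $M_{uv}=1$ otherwise. Since $G$ has at most $(1/q-\eta)n^2/2$ edges, the average entry of $M$ is at most $1/q-3\eta/4$.

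Choose a probability vector $x$ on $[K]$ that minimizes $\mu=\sum_{u,v}M_{uv}x_ux_v$, and let $S$ be its support. Comparison with the uniform vector gives $\mu\le1/q-3\eta/4$. At a minimum, the partial derivatives in the coordinates of $S$ are equal, so $\sum_vM_{uv}x_v=\mu$ for all $u\in S$.

Now choose $v_1,\ldots,v_r\in S$, with repetitions allowed, so that $\sum_{i<j}M_{v_iv_j}$ is as small as possible. Replacing $v_i$ by any $v\in S$ does not decrease this sum. Averaging over $v$ with weights $x_v$, we get
\[
 \sum_{j\ne i}M_{v_iv_j}\le\sum_{j\ne i}\sum_{v}M_{vv_j}x_v=q\mu\le1-\frac{3\xi}{2}
 \qquad(i\in[r]).
\]
In particular the $v_i$ are distinct, and all pairs $(V_{v_i},V_{v_j})$ are $\varepsilon'$-regular.

Let $\ell=\lfloor|V_1|/r\rfloor$, and scan the vertices of $G$ from left to right. As soon as $\ell$ vertices of some unused set $V_{v_i}$ have been seen since the last cut, select these $\ell$ vertices, mark $V_{v_i}$ as used, and make a cut. Each round passes at most $\ell$ vertices of every unused set, so $r$ rounds can be completed. We obtain sets $A_1<\cdots<A_r$ of size $\ell$, one in each $V_{v_i}$. As $\varepsilon'$ is small, they are pairwise $\varepsilon$-regular, and their densities differ from the corresponding entries of $M$ by at most $\varepsilon'\le\xi/4$. Proposition~\ref{prop:embed}(b) now gives the first assertion.

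For the second assertion we take $t-1$ copies of a construction from \cite{BLWX,PT}. Split the vertices into $q$ cliques of nearly equal size, arranged in $t-1$ groups of $k-1$ cliques. Join vertices from different cliques of the same group independently with probability $\eta/2$. An induced path lies in one group and has at most two vertices in each clique, so its order is at most $2k-2$. With high probability the maximum degree is at most $(1/q+\eta)n$. Also with high probability, by a union bound, any two anticomplete sets of equal size that lie in two cliques of one group have size $O(\log n)$. If $\overline G$ contains $K_t[m]$, then each part has at least $m/q$ vertices in some clique, and two of these cliques belong to the same group. Hence $m=O(\log n)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BLWX}
D.~Brada\v{c}, H.~Liu, Z.~Wu and Z.~Xu, Clique density vs blowups, arXiv:2410.07098.

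\bibitem{Fox}
J.~Fox, A bipartite analogue of Dilworth's theorem, \emph{Order} 23 (2006), 197--209.

\bibitem{FPT}
J.~Fox, J.~Pach and C.~D.~T\'oth, Tur\'an-type results for partial orders and intersection graphs of convex sets, \emph{Israel J. Math.} 178 (2010), 29--50.

\bibitem{FP}
J.~Fox and H.~T.~Pham, A multipartite analogue of Dilworth's Theorem, arXiv:2401.00827.

\bibitem{HLY}
Y.~Hu, Z.~Lyu and C.~Yang, A sharp Ramsey theorem for admissible colorings of ordered cliques, arXiv:2607.19760.

\bibitem{Mir}
L.~Mirsky, A dual of Dilworth's decomposition theorem, \emph{Amer. Math. Monthly} 78 (1971), 876--877.

\bibitem{Nik}
V.~Nikiforov, Graphs with many $r$-cliques have large complete $r$-partite subgraphs, \emph{Bull. Lond. Math. Soc.} 40 (2008), 23--25.

\bibitem{PT}
J.~Pach and I.~Tomon, Ordered graphs and large bi-cliques in intersection graphs of curves, \emph{European J. Combin.} 82 (2019), arXiv:1902.09810.

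\bibitem{Sze}
E.~Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, Colloq. Internat. CNRS 260, Paris, 1978, 399--401.

\end{thebibliography}

\end{document}
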